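\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbf{B}}

\begin{document}

\title[Exact obstructions to classification by TSI groups]{Exact dynamical obstructions to classification by TSI and abelian Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allison and Panagiotopoulos found a dynamical condition which makes an orbit equivalence relation generically ergodic against all actions of TSI Polish groups. We replace it with a strictly weaker condition that is both necessary and sufficient, and we show that generic ergodicity against all TSI groups can be tested on the single action of $c_0$ on $\R^{\N}$. We also give necessary and sufficient dynamical conditions for an orbit equivalence relation to be classifiable, on a comeager set, by a TSI group and by an abelian group.

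As applications, we show that generic ergodicity against TSI groups is a complete coanalytic property, that the TSI analogue of Hjorth's turbulence dichotomy is false, and that some orbit equivalence relation of a TSI group is not classifiable by any abelian Polish group. The last result answers a question of Allison.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Obstructions and their converses}
A dynamical obstruction to classification is most useful when it is known to miss nothing. Turbulence is the model case. Hjorth showed that turbulent actions are generically ergodic against all actions of non-Archimedean groups, and he proved two converses. First, for actions with meager orbits and a dense orbit, generic turbulence is equivalent to this ergodicity property \cite[Chapter 3]{Hjo00}. Second, a Borel orbit equivalence relation is either classifiable by countable structures or contains a turbulent action \cite{Hjo02}.

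A Polish group is {\bf TSI} if its topology is given by a metric invariant under both left and right translations. Abelian Polish groups are TSI. Motivated by classification by (co)homological invariants, Allison and Panagiotopoulos \cite{AP21} introduced an obstruction to classification by TSI groups, called generic unbalancedness. In this paper we show that both converses fail for this obstruction, and we find the conditions which should take its place.

\subsection{Classification by TSI and abelian groups}
For a Polish $G$-space $X$ we write $E^G_X$ for the orbit equivalence relation and $[x]$ for the orbit of $x$. Let $\mathcal C$ be a class of Polish groups and $E$ an equivalence relation on a Polish space $X$. We say that $E$ is {\bf classifiable by $\mathcal C$} if it is Borel reducible to some $E^H_Y$ with $H\in\mathcal C$. It is {\bf generically classifiable by $\mathcal C$} if its restriction to some comeager Borel set is classifiable by $\mathcal C$. It is {\bf generically $F$-ergodic} if every Baire-measurable homomorphism from $E$ to $F$ maps a comeager set into one $F$-class, and {\bf generically ergodic against $\mathcal C$} if this holds for all $F=E^H_Y$ with $H\in\mathcal C$.

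Following \cite{AP21}, write $x\leftrightsquigarrow y$ if, for all open $V\ni 1$ in $G$ and all open $U\subseteq X$ meeting $[x]\cup[y]$, there are $x'\in[x]\cap U$ and $y'\in[y]\cap U$ with $y'\in\overline{Vx'}$ and $x'\in\overline{Vy'}$. The action is {\bf generically semi-connected} if every invariant comeager $C\subseteq X$ has a comeager subset any two points of which are joined by a $\leftrightsquigarrow$-path in $C$. It is {\bf generically unbalanced} if in addition its orbits are meager. The main theorem of \cite{AP21} states that generically semi-connected actions are generically ergodic against TSI groups. It was extended in \cite{AP24} to a hierarchy of $\alpha$-balanced groups, whose level $\alpha=2$ consists of the TSI groups. The condition given there is again a sufficient one, and at that level it is the condition of \cite{AP21}.

Allison \cite[Theorem 6.6]{All20} proved that generic ergodicity against \emph{non-Archimedean} TSI groups is equivalent to generic $E_\infty$-ergodicity. In \cite[Section 1.1]{All20} he raised the problems of a converse to the theorem of \cite{AP21} and of a dichotomy in the style of \cite{Hjo02}. In \cite{All23} he showed that treeable countable Borel equivalence relations are classifiable by abelian groups, and Frisch and Shinko have announced the same for all countable Borel equivalence relations \cite{FS24}. Whether TSI groups classify more than abelian groups do is asked in \cite[Section 5]{All23}.

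\subsection{Definitions and main results}
Let $X$ be a Polish $G$-space. We call $(g,x)\in G\times X$ a {\bf step} from $x$ to $gx$. A {\bf walk} from $x_0$ to $x_m$ consists of points $x_0,\dots,x_m$, steps $s_1,\dots,s_m$ and signs $e_1,\dots,e_m\in\{1,-1\}$, where $s_p$ goes from $x_{p-1}$ to $x_p$ if $e_p=1$, and from $x_p$ to $x_{p-1}$ if $e_p=-1$. We allow $m=0$. The walk is {\bf in} a set $C$ if all the $x_p$ lie in $C$.

A {\bf gauge} is a sequence $\BB=(B_j)_{j\in\N}$ of open subsets of $G\times X$ such that every nonempty open subset of $G\times X$ meets infinitely many $B_j$. One may think of $B_j$ as a ticket which is valid for the steps it contains and which can be used once.

\begin{definition}\label{D:wsc}
Let $R_n(\BB)$ be the set of pairs $(x_0,x_m)$ joined by a walk for which there are \emph{distinct} labels $j_1,\dots,j_m<n$ with $s_p\in B_{j_p}$ for all $p$. The action is {\bf weakly semi-connected} if it has a dense orbit and, for every gauge $\BB$, some $R_n(\BB)$ is somewhere dense in $X\times X$.
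\end{definition}

Let $E_{c_0}$ be the orbit equivalence relation of the translation action of $c_0$ on $\R^\N$.

\begin{theorem}\label{T:ergodic}
For every Polish $G$-space $X$ the following are equivalent:
\begin{enumerate}
\item $E^G_X$ is generically ergodic against TSI groups;
\item $E^G_X$ is generically ergodic against abelian groups;
\item $E^G_X$ is generically $E_{c_0}$-ergodic;
\item the action is weakly semi-connected.
\end{enumerate}
Moreover, (1)--(3) are equivalent for every equivalence relation on a Polish space.
\end{theorem}

\begin{corollary}
A weakly semi-connected action with meager orbits is not classifiable by TSI groups.
\end{corollary}

Generically semi-connected actions are weakly semi-connected; see Remark \ref{R:AP}. The next theorem shows that the converse is false. It also shows that (4) cannot be replaced with any condition that is Borel, or even analytic, in the action.

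\begin{theorem}\label{T:trees}
There are a non-Archimedean metabelian Polish group $G$ and a compact Polish $G$-space $\Omega$ with the following properties.
\begin{enumerate}
\item Some closed invariant subspace of $\Omega$ has meager orbits and is generically ergodic against TSI groups, but is not generically semi-connected.
\item The nonempty closed invariant subspaces which are generically ergodic against TSI groups form a complete coanalytic subset of the hyperspace of $\Omega$.
\end{enumerate}
\end{theorem}

We turn from ergodicity to classifiability itself. A walk is {\bf paired} along $\BB$ if its positions $1,\dots,m$ are partitioned into pairs $\{p,q\}$ with $e_p=-e_q$, and the pairs are given distinct labels $j$ so that $s_p,s_q\in B_j$. It is {\bf balanced} if, in addition, no two pairs cross; that is, there are no pairs $\{p,q\},\{p',q'\}$ with $p<p'<q<q'$.

\begin{definition}\label{D:leaky}
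The action is {\bf leaky} if for every gauge $\BB$ and every comeager $C\subseteq X$ there are
\begin{enumerate}
\item points $x_0,x_1,\ldots\in C$ converging to a point of $C\setminus[x_0]$; and
\item balanced walks in $C$ from $x_i$ to $x_{i+1}$, for $i\in\N$, with pairwise disjoint sets of labels.
\end{enumerate}
It is {\bf weakly leaky} if the same holds with ``paired'' in place of ``balanced''.
\end{definition}

\begin{theorem}\label{T:class}
Let $X$ be a Polish $G$-space.
\begin{enumerate}
\item $E^G_X$ is generically classifiable by TSI groups if and only if the action is not leaky.
\item $E^G_X$ is generically classifiable by abelian groups if and only if the action is not weakly leaky.
\end{enumerate}
\end{theorem}

So every obstruction to TSI classification which survives restriction to comeager sets implies leakiness. By Theorem \ref{T:ergodic}, generic ergodicity cannot tell TSI groups from abelian ones. Theorem \ref{T:class} can.

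\begin{theorem}\label{T:abelian}
There is a Borel orbit equivalence relation of a non-Archimedean TSI Polish group which is not classifiable by abelian Polish groups, even generically.
\end{theorem}

\begin{theorem}\label{T:nodich}
There is a Borel orbit equivalence relation $F$ of a non-Archimedean Polish group such that:
\begin{enumerate}
\item $F$ is not classifiable by TSI groups, even generically;
\item every equivalence relation on a Polish space which is generically ergodic against non-Archimedean TSI groups is generically $F$-ergodic.
\end{enumerate}
\end{theorem}

In particular, no generically unbalanced action, and no weakly semi-connected action with meager orbits, is Borel reducible to $F$. Hence the analogue of the dichotomy of \cite{Hjo02} fails, for TSI groups and for non-Archimedean TSI groups alike, for every obstruction that works through generic ergodicity.

\subsection{Structure of the paper}
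In Section \ref{S:examples} we assume Theorems \ref{T:ergodic} and \ref{T:class} and derive Theorems \ref{T:trees}, \ref{T:abelian} and \ref{T:nodich}. Theorem \ref{T:ergodic} is proved in Sections \ref{S:c0} and \ref{S:walks}, and Theorem \ref{T:class} in Section \ref{S:class}. Section \ref{S:final} records what is left open. We use standard facts on Baire category and analytic sets from \cite{Kec95} without comment.

\section{Trees, shifts, and restricted products}\label{S:examples}

Throughout the paper, $(O_j)$ lists a countable basis of nonempty open subsets of $G\times X$, each of them infinitely often. Any choice of nonempty open sets $B_j\subseteq O_j$ is a gauge. For any gauge, comeager many steps lie in infinitely many $B_j$.

\begin{lemma}\label{L:gauge}
Let $\BB$ be a gauge.
\begin{enumerate}
\item For every $k$ and every finite $J\subseteq\N$, every nonempty open subset of $G\times X$ has a nonempty open subset which is contained in $B_j$ for $k$ distinct labels $j\notin J$.
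\item There are a gauge $(B'_i)_{i\geq1}$ of basic open sets and pairwise disjoint sets $J_i\subseteq\N$ with $|J_i|=i$, such that $B'_i\subseteq B_j$ for all $j\in J_i$, and for $i<i'$ the set $B'_{i'}$ is contained in or disjoint from $B'_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), intersect the given set $k$ times with a new $B_j$ that meets what is left. For (2), argue by recursion. Shrink $O_i$ until it is contained in or disjoint from each earlier set, apply (1), and pass to a basic open subset.
\end{proof}

In a product of finite sets, a {\bf cylinder} is a set obtained by prescribing the values of finitely many coordinates.

\subsection{Shifts indexed by trees}
The following actions are variations on the $\Z$-jump of Clemens and Coskey \cite{CC22}. Let $I$ be the set of triples $(t,z,l)$ with $t\in\N^n$ and $z\in\Z^n$ for some $n\geq1$, and $l\in\N$. An integer acts on $I$ by being added to every entry of $z$. Set
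\[A_m:=\{(t,z,l)\in I \mid \text{for some } p<|t| \text{ we have } |z_p|\leq m \text{ and } t_0,\dots,t_p\leq m\}.\]
These sets increase to $I$, and $A_m+a\subseteq A_{m+|a|}$. Let $K$ be the group of all $u\in(\Z/2)^I$ whose support meets each $A_m$ in a finite set. It is a countable product of countable discrete groups, with basic open subgroups $K_m:=\{u\in K\mid u \text{ vanishes on } A_m\}$. The shift action of $\Z$ on $K$ is by continuous automorphisms, and we set $G:=K\rtimes\Z$. If $g\in G$ has $\Z$-part $a$, then $gK_mg^{-1}$ consists of the $u\in K$ vanishing on $A_m+a$.

For a tree $T$ on $\N$, let $I_T:=\{(t,z,l)\in I\mid t\in T\}$ and $X_T:=(\Z/2)^{I_T}$. The group $G$ acts on $X_T$, with $K$ acting by addition and $\Z$ by the shift. Every $K$-orbit is dense.

\begin{proposition}\label{P:wf}
$X_T$ is weakly semi-connected if and only if $T$ is well-founded.
\end{proposition}
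\begin{proof}
Suppose that $b$ is an infinite branch of $T$. Choose a gauge $\BB$ of the form $B_j=g_jK_{m_j}\times U_j\subseteq O_j$ with $m_j\geq b_0,\dots,b_j$. Fix $n\geq1$, distinct labels $j_1,\dots,j_k<n$, and signs. A walk with these labels and signs moves its first point by an element of a fixed product of the sets $(g_{j_p}K_{m_{j_p}})^{\pm1}$. Hence there are $g\in G$ and $c_1,\dots,c_k\in\Z$ such that, for every such walk, $x_k$ agrees with $gx_0$ on
\[I_T\cap\bigcap_{p}(A_{m_{j_p}}+c_p).\]
This set is infinite: it contains $(b{\restriction}n,z,l)$ for every $l$, provided $z_{j_p}=c_p$ for all $p$. So $R_n(\BB)$ is covered by finitely many closed nowhere dense sets.

Now suppose that $T$ is well-founded and let $\BB$ be a gauge. By Lemma \ref{L:gauge}(1) choose, for $i\in\N$, elements $g_i\in G$, integers $m_0<m_1<\cdots$ and nonempty open $U_i\subseteq X_T$ so that $g_iK_{m_i}\times U_i\subseteq B_j$ for two labels $j$ reserved for $i$. Choose $a_i\in\Z$ so that the intervals $[-m_i,m_i]-a_i$ are pairwise disjoint, and set $D_i:=A_{m_i}-a_i$.

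\begin{claim}
$I_T\cap D_0\cap\dots\cap D_n=\emptyset$ for some $n$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $(t,z,l)$ be in this intersection. For each $i\leq n$ there is $p_i<|t|$ with $z_{p_i}\in[-m_i,m_i]-a_i$ and $t_0,\dots,t_{p_i}\leq m_i$. The $p_i$ are distinct. So for each $r\leq n$ there is $i\leq r$ with $p_i\geq r$, and therefore $t_r\leq m_r$. Thus $t{\restriction}(n+1)$ lies in the tree $\{s\in T\mid s_r\leq m_r\text{ for all }r<|s|\}$. This tree is finite by K\"onig's lemma, which bounds $n$.
\end{proof}

Fix such an $n$ and release the labels reserved for $i>n$. For any nonempty open $U$, the steps $(h,x)$ such that $h$ has $\Z$-part $a_i$, $x\in U$ and $hx\in U_i$ form a nonempty open set. Applying Lemma \ref{L:gauge}(1) for $i=0,\dots,n$ in turn, and shrinking $U$ each time, we get elements $h_i$ with $\Z$-part $a_i$ and one cylinder $U$ such that $h_iU\subseteq U_i$ and $\{h_i\}\times U\subseteq B_j$ for two further labels reserved for $i$.

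Let $x\in U$, and let $u\in K$ vanish on $D_i$ and on the coordinates which determine $U$. Then $v:=h_iuh_i^{-1}\in K_{m_i}$, and
\[x\xrightarrow{\ h_i\ }h_ix\xrightarrow{\ g_iv\ }g_ih_iux\xleftarrow{\ g_i\ }h_iux\xleftarrow{\ h_i\ }ux\]
is a walk from $x$ to $ux$ which uses the four labels reserved for $i$. If $x,x'\in U$ differ on a finite set, the claim lets us split this set into $n+1$ pieces, the $i$-th of which misses $D_i$. Concatenating the corresponding walks gives $(x,x')\in R_{n'}(\BB)$, where $n'$ exceeds all reserved labels. So $R_{n'}(\BB)$ is dense in $U\times U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:trees}]
Let $\Omega:=(\Z/2\cup\{*\})^I$, where $*$ is fixed by addition. We identify $X_T$ with the closed invariant set of points whose value is $*$ exactly off $I_T$.

For (1), let $T$ be the tree of strictly decreasing sequences. It is well-founded, so $X_T$ is generically ergodic against TSI groups by Proposition \ref{P:wf} and Theorem \ref{T:ergodic}. Suppose that $x\leftrightsquigarrow y$. Taking $V=K_m$, we find points of $[x]$ and $[y]$ which agree on $I_T\cap A_m$. So, for every $m$, some shift of $x$ agrees with $y$ at all but finitely many points of $I_T\cap(A_m+c)$, for some $c\in\Z$. Now let $x_0\leftrightsquigarrow\cdots\leftrightsquigarrow x_k$ with $k\geq1$. Pick $t\in T$ of length $k$ and $m\geq\max t$. Then some shift of $x_0$ agrees with $x_k$ at all but finitely many points of a set
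\[I_T\cap(A_m+c_1)\cap\dots\cap(A_m+c_k).\]
This set contains $(t,(c_1,\dots,c_k),l)$ for all $l$. For a fixed shift and a fixed infinite set of coordinates, such agreement is a meager condition on $(x_0,x_k)$. Hence the pairs joined by $\leftrightsquigarrow$-paths form a meager set, and $X_T$ is not generically semi-connected. The orbits are meager for the same reason: every point of $[x]$ agrees with a shift of $x$ at all but finitely many points of the infinite set $I_T\cap A_0$.

For (2), the map $T\mapsto X_T$ is continuous and the well-founded trees form a complete coanalytic set, so it remains to prove the upper bound. By Lemma \ref{L:gauge}(2), in Definition \ref{D:wsc} for a closed invariant $Z\subseteq\Omega$ it suffices to consider traces on $G\times Z$ of sequences of basic open subsets of $G\times\Omega$. For basic open $W,W'\subseteq \Omega$, the statement that $R_n$ meets $W\times W'$ says that $Z$ meets an open set determined by $W$, $W'$ and the first $n$ terms of the sequence. So ``some $R_n$ is somewhere dense'' is Borel in $Z$ and the sequence. So are ``the trace is a gauge'' and ``$Z$ has a dense orbit''. Hence weak semi-connectedness is coanalytic.
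\end{proof}

\subsection{Restricted products}
Let $Q:=\mathrm{Sym}(3)$, let $q_1,q_2\in Q$ be distinct transpositions, and let $L$ be either $\{1\}$ or $\{1,q_2\}$. The commutator of $q_1$ and $q_2$ is a $3$-cycle, so it is not in $L$. Let $\Lambda$ be the countable group of eventually constant sequences in $Q$, and let $\lim\colon\Lambda\to Q$ give the eventual value. We view $g\in\Lambda^\N$ as an element of the compact group $X:=Q^{\N\times\N}$ with {\bf columns} $g_n\in\Lambda$. Set
\begin{align*}
G_L&:=\{g\in\Lambda^\N\mid \lim g_n\in L\text{ for all but finitely many }n\},\\
V_m&:=\{g\in\Lambda^\N\mid \lim g_n\in L\text{ for all }n,\text{ and }g_n=1\text{ for }n<m\}.
\end{align*}
The subgroup $V_0$ is a product of countable groups and has countable index in $G_L$, and each element of $G_L$ normalizes $V_m$ for all large $m$. So the $V_m$ form a neighborhood basis for a non-Archimedean Polish group topology on $G_L$. If $L=\{1\}$, then every $V_m$ is normal and $G_L$ is TSI. The elements with only finitely many nontrivial columns form a countable dense subgroup $\Gamma$. The group $G_L$ acts continuously on $X$ by left multiplication, and its orbit equivalence relation $F_L$ is Borel.

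\begin{proposition}\label{P:leak}
The action of $G_L$ on $X$ is weakly leaky. If $L=\{1,q_2\}$, then it is leaky.
\end{proposition}
\begin{proof}
Fix a gauge $\BB$. Call a walk \emph{good} if it is paired, in the case $L=\{1\}$, or balanced, in the case $L=\{1,q_2\}$.

\begin{claim}
For every cylinder $U$, every $m_0$ and every finite $J\subseteq\N$, there are a cylinder $U'\subseteq U$, an element $\lambda\in\Gamma$ and a finite set $J'$ disjoint from $J$, such that:
\begin{enumerate}
\item $\lambda U'=U'$, $\lambda_n=1$ for $n<m_0$, and $\lim\lambda_n\notin L$ for some $n$;
\item every $x\in U'$ is joined to $\lambda x$ by a good walk in $\Gamma x$ with labels from $J'$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim]
By Lemma \ref{L:gauge}(1) there are $g\in\Gamma$, $m\geq m_0$ and a cylinder $W\subseteq U$ with $gV_m\times W\subseteq B_j$ for four labels outside $J$. Increasing $m$, we may assume that $W$ depends only on the first $m$ columns. For $x\in W$ and $v\in V_m\cap\Gamma$, the walk
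\[x\xrightarrow{\ gv\ }gvx\xleftarrow{\ g\ }vx\]
is balanced, with any one of these four labels. We call such walks and their reversals \emph{short}.

For $i=1,2$, let $\bar q_i$ be constantly $q_i$ on column $m$ and trivial elsewhere. Since $\bar q_iV_m$ is open, Lemma \ref{L:gauge}(1) gives $\gamma_i\in\Gamma\cap\bar q_iV_m$, a cylinder $U'\subseteq W$ and two new labels $j_1,j_2$ with $\{\gamma_i\}\times U'\subseteq B_{j_i}$. Obtain $\sigma_i$ from $\gamma_i$ by resetting to $1$ the finitely many coordinates which determine $U'$. Then $\sigma_iU'=U'$, $\gamma_iW=W$ and $\sigma_i\gamma_i^{-1}\in V_m\cap\Gamma$. So every $x\in U'$ is joined to $\sigma_ix$ by the step $(\gamma_i,x)$ followed by a short walk. Reversing such a walk joins $x$ to $\sigma_i^{-1}x$.

Let $\lambda:=\sigma_2^{-1}\sigma_1^{-1}\sigma_2\sigma_1$. It satisfies (1), since $\lim\lambda_m$ is a $3$-cycle. Concatenating four of the walks above joins $x\in U'$ to $\lambda x$. The result consists of four short walks, two $\gamma_1$-steps of opposite signs, and two $\gamma_2$-steps of opposite signs. Giving the last two pairs the labels $j_1$ and $j_2$, we see that it is paired. These two pairs cross. But if $q_2\in L$, then $\sigma_2\in V_m\cap\Gamma$, and we may realize $\sigma_2^{\pm1}$ by short walks alone. The $\gamma_2$-steps then disappear and the walk is balanced.
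\end{proof}

Let $C\subseteq X$ be comeager. Shrinking it, we may assume that $C=\bigcap_iD_i$ is $\Gamma$-invariant, with each $D_i$ open and dense. Set $U_0:=X$ and $\pi_0:=1$. Given a cylinder $U_i$ and $\pi_i\in\Gamma$, apply the claim to $U_i$, with $J$ the set of labels used so far and $m_0$ beyond all columns used so far. This gives $U_i'$ and $\lambda^{(i)}$. Set $\pi_{i+1}:=\lambda^{(i)}\pi_i$ and choose a cylinder
\[U_{i+1}\subseteq U'_i\cap D_i\cap\pi_{i+1}D_i.\]
Since $\lambda^{(i)}$ preserves $U_i'$, we have $\pi_{i+1}^{-1}U_{i+1}\subseteq\pi_i^{-1}U'_i\subseteq\pi_i^{-1}U_i$. By compactness there is $x_0\in\bigcap_i\pi_i^{-1}U_i\subseteq C$. Then $x_i:=\pi_ix_0$ lies in $U_i'$, so it is joined to $x_{i+1}$ by a good walk in $\Gamma x_0\subseteq C$, and these walks have disjoint sets of labels. The $\lambda^{(i)}$ occupy disjoint sets of columns, so $\pi_i$ converges in $X$ to some $\pi\in\Lambda^\N\setminus G_L$. Hence $x_i\to\pi x_0\notin[x_0]$, and $\pi x_0\in\bigcap_iU_i\subseteq C$.
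\end{proof}

\begin{proof}[Proof of Theorem \ref{T:abelian}]
Take $L=\{1\}$ and apply Proposition \ref{P:leak} and Theorem \ref{T:class}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nodich}]
Take $L=\{1,q_2\}$ and $F:=F_L$. Part (1) follows from Proposition \ref{P:leak} and Theorem \ref{T:class}(1).

For (2), let $E$ on $Z$ be generically ergodic against non-Archimedean TSI groups, and let $f\colon Z\to X$ be a Baire-measurable homomorphism from $E$ to $F$. With the product of the discrete topologies, $\Lambda^\N$ is a non-Archimedean TSI group acting continuously on $X$, and it contains $G_L$. So for some $x_0$ the $E$-invariant set $Z_0:=f^{-1}(\Lambda^\N x_0)$ is comeager. For $z\in Z_0$ write $f(z)=gx_0$, and let $\psi(z)$ be the sequence of cosets $(L\lim g_n)_n$. Let $\psi$ be constant off $Z_0$. For $z,z'\in Z_0$ we have $f(z)\mathrel Ff(z')$ if and only if $\psi(z)$ and $\psi(z')$ eventually agree. Eventual agreement of sequences of these three cosets is induced by the discrete group $\bigoplus_n\Z/3$. Hence $\psi$ maps a comeager set into one class, and so does $f$.
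\end{proof}

\section{Actions of TSI groups are detected by $c_0$}\label{S:c0}

In this section we prove the equivalence of (1)--(3) in Theorem \ref{T:ergodic}. Since $(1)\Rightarrow(2)\Rightarrow(3)$ is trivial, what we need is the following.

\begin{theorem}\label{T:c0}
Let $E$ be an equivalence relation on a Polish space $X$. If $E$ is generically $E_{c_0}$-ergodic, then it is generically ergodic against TSI groups.
\end{theorem}

Fix a TSI Polish group $H$ with a compatible two-sided invariant metric $d$. Such a metric is complete \cite[Section 2.2]{Gao09}, and it satisfies
\begin{equation}\label{eq:inv}
d(hk,h'k')\leq d(h,h')+d(k,k'),\qquad d(h^{-1},k^{-1})=d(h,k).
\end{equation}
Fix also a Polish $H$-space $Y$, a Baire-measurable homomorphism $f$ from $E$ to $E^H_Y$, and a dense $G_\delta$ set $X_0\subseteq X$ on which $f$ is continuous. All open sets in this section are nonempty.

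\begin{definition}
Write $x\to_{h,\varepsilon}x'$ if $kf(x)=f(x')$ for some $k\in H$ with $d(k,h)<\varepsilon$. A pair $(U,U')$ of open subsets of $X$ is {\bf $(h,\varepsilon)$-linked} if for every comeager $C$ there are $x\in U\cap C$ and $x'\in U'\cap C$ with $x\to_{h,\varepsilon}x'$. An open set is {\bf $\varepsilon$-tight} if every pair of its open subsets is $(1,\varepsilon)$-linked.
\end{definition}

Open subsets of $\varepsilon$-tight sets are $\varepsilon$-tight. A pair that is not linked stays so when its members are shrunk.

\begin{lemma}\label{L:link}
Let $U,U',W\subseteq X$ be open.
\begin{enumerate}
\item If $(U,U')$ is $(h,\varepsilon)$-linked and $\eta>0$, then it is $(h',\eta)$-linked for some $h'$ with $d(h,h')<\varepsilon$.
\item Suppose that $(W,W')$ is $(h,\varepsilon)$-linked for all open $W'\subseteq U'$, and let $C$ be comeager. Then for comeager many $x'\in U'$ there is $x\in W\cap C$ with $x\to_{h,\varepsilon}x'$.
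\item If $U,U'$ are $\varepsilon$-tight and $(U,U')$ is $(h,\varepsilon)$-linked, then $(W,W')$ is $(h,3\varepsilon)$-linked for all open $W\subseteq U$ and $W'\subseteq U'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), cover the $\varepsilon$-ball around $h$ by countably many $\eta$-balls centered in it. If no center works, intersect the countably many comeager sets which witness this.

For (2), we may assume that $C\subseteq X_0$ is $G_\delta$. The set of $x'\in U'\cap X_0$ as in the statement is analytic, and it meets every comeager subset of every open $W'\subseteq U'$. So it is comeager in $U'$.

For (3), let $C$ be comeager. By (2), for comeager many $x\in U$ there is $w\in W\cap C$ with $w\to_{1,\varepsilon}x$, and for comeager many $x'\in U'$ there is $w'\in W'\cap C$ with $w'\to_{1,\varepsilon}x'$. Choose such $x,x'$ with $x\to_{h,\varepsilon}x'$. By \eqref{eq:inv}, $w\to_{h,3\varepsilon}w'$.
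\end{proof}

The next lemma is a version, for the map $f$, of Rosendal's criterion for the existence of a comeager orbit; see \cite{BMT17}.

\begin{lemma}\label{L:tight}
If for every $\varepsilon>0$ the $\varepsilon$-tight sets have dense union, then the preimage under $f$ of some orbit is nonmeager.
\end{lemma}
\begin{proof}
Let $\varepsilon_n:=2^{-n}$ and let $U_0=U_0'$ be $1$-tight. Comeager many points of $U_0$ lie in $X_0$ and, for each $n$, in some $\varepsilon_n$-tight set. Let $x,x'$ be two such points. We show that $f(x')\in[f(x)]$.

Extend $U_0$ and $U_0'$ to decreasing neighborhood bases $(U_n)$ at $x$ and $(U'_n)$ at $x'$, with $U_n,U'_n$ both $\varepsilon_n$-tight. The pair $(U_0,U_0')$ is $(h_0,\varepsilon_0)$-linked for $h_0:=1$. If $(U_n,U_n')$ is $(h_n,\varepsilon_n)$-linked, then by Lemma \ref{L:link}(3) and (1) the pair $(U_{n+1},U'_{n+1})$ is $(h_{n+1},\varepsilon_{n+1})$-linked for some $h_{n+1}$ with $d(h_n,h_{n+1})<3\varepsilon_n$. Let $h:=\lim h_n$. There are $x_n\in U_n\cap X_0$, $x_n'\in U_n'\cap X_0$ and $k_n\to h$ with $k_nf(x_n)=f(x'_n)$. By continuity, $hf(x)=f(x')$.
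\end{proof}

To build homomorphisms into $E_{c_0}$ we use the following observation, here and in Section \ref{S:walks}.

\begin{lemma}\label{L:sep}
Let $U_*\subseteq X$ be open, and let $(U_n,U_n')_{n\geq1}$ list all pairs of basic open subsets of $U_*$, each infinitely often. Let $\varepsilon>0$, and let $W_n\subseteq U_n$ and $W_n'\subseteq U_n'$ be open. Suppose that $\varphi_n\colon X\to\R$ equals $0$ on a comeager subset of $W_n$ and $\varepsilon$ on a comeager subset of $W_n'$. Then $\varphi=(\varphi_n)$ maps no comeager set into one $E_{c_0}$-class.
\end{lemma}
\begin{proof}
Comeager many $(x,x')\in U_*\times U_*$ lie in $W_n\times W_n'$ for infinitely many $n$ and avoid all the exceptional meager sets. For these, $\varphi(x)-\varphi(x')\notin c_0$.
\end{proof}

\begin{lemma}\label{L:nottight}
If the hypothesis of Lemma \ref{L:tight} fails, then $E$ is not generically $E_{c_0}$-ergodic.
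\end{lemma}
\begin{proof}
There are $\varepsilon\in(0,1)$ and an open set $U_*$ with no $2\varepsilon$-tight subset.

\begin{claim}
For all open $U,U'\subseteq U_*$ and every finite $F\subseteq H$, there are open $W\subseteq U$ and $W'\subseteq U'$ such that $(W,W')$ is not $(h,\varepsilon)$-linked for any $h\in F$.
\end{claim}
\begin{proof}[Proof of Claim]
By successive shrinking it suffices to treat a single $h$. Suppose that all such pairs are $(h,\varepsilon)$-linked. Let $W_1,W_2\subseteq U$ be open and let $C$ be comeager. By Lemma \ref{L:link}(2) there are $x'\in U'$ and $x_i\in W_i\cap C$ with $x_i\to_{h,\varepsilon}x'$ for $i=1,2$. Then $x_1\to_{1,2\varepsilon}x_2$. So $U$ is $2\varepsilon$-tight, a contradiction.
\end{proof}

Let $F_1\subseteq F_2\subseteq\cdots$ be finite symmetric subsets of $H$ which contain $1$ and have dense union. Writing $F_n^l$ for the set of products of $l$ elements of $F_n$, define
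\[\|h\|_n:=\inf\{\,l/n+d(h,\gamma)\mid l\geq0,\ \gamma\in F_n^l\,\}.\]
By \eqref{eq:inv}, $\|\cdot\|_n$ is continuous, symmetric and subadditive. For every $h$ we have $\|h\|_n\to0$. Moreover, if $\|h\|_n<\varepsilon$, then $d(h,\gamma)<\varepsilon$ for some $\gamma$ in the finite set $F_n^n$.

Let $(U_n,U_n')$ be as in Lemma \ref{L:sep}. By the claim there are open $W_n\subseteq U_n$, $W_n'\subseteq U_n'$ and a dense $G_\delta$ set $C_n\subseteq X_0$ such that $x\to_{\gamma,\varepsilon}x'$ fails whenever $x\in W_n\cap C_n$, $x'\in W_n'\cap C_n$ and $\gamma\in F^n_n$. For $y\in Y$ set
\[\psi_n(y):=\min\big\{\varepsilon,\ \inf\{\|k\|_n\mid y\in kf(W_n\cap C_n)\}\big\}.\]
Then $|\psi_n(hy)-\psi_n(y)|\leq\|h\|_n\to0$, so the functions $\varphi_n:=\psi_n\circ f$ define a homomorphism from $E$ to $E_{c_0}$. It is Baire-measurable, since the sets $\{x\in X_0\mid\varphi_n(x)<r\}$ are analytic. Finally, $\varphi_n=0$ on $W_n\cap C_n$ and $\varphi_n=\varepsilon$ on $W_n'\cap C_n$, so Lemma \ref{L:sep} applies.
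\end{proof}

\begin{proof}[Proof of Theorem \ref{T:c0}]
By Lemmas \ref{L:tight} and \ref{L:nottight}, some orbit has a nonmeager preimage $A$. Orbits are Borel, so $A$ is an $E$-invariant set with the Baire property. The map sending $A$ to $(1,1,\ldots)$ and its complement to $0$ is a Baire-measurable homomorphism to $E_{c_0}$. Hence $A$ is comeager.
\end{proof}

\section{Generic ergodicity and walks}\label{S:walks}

We now prove the equivalence of (3) and (4), which completes the proof of Theorem \ref{T:ergodic}. Note that if we fix the signs and the group elements of a walk and let $x_0$ vary, then each $x_p$ is the image of $x_0$ under a fixed homeomorphism. So, by moving $x_0$ slightly, we can put the whole walk in any given comeager set while keeping its points and steps in given open sets.

\begin{proof}[Proof of $(4)\Rightarrow(3)$]
Let $\varphi=(\varphi_n)$ be a Baire-measurable homomorphism from $E^G_X$ to $E_{c_0}$, continuous on a dense $G_\delta$ set $X_0$. Fix $\delta>0$. The set
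\[P_\delta:=\{(x,x')\mid\limsup_n|\varphi_n(x)-\varphi_n(x')|\leq\delta\}\]
has the Baire property and is invariant under $G\times G$, which has a dense orbit in $X\times X$. We show that $P_\delta$ is nonmeager. It is then comeager for every $\delta$, and (3) follows by Kuratowski--Ulam.

The steps between points of $X_0$ form a dense $G_\delta$ set $\Sigma\subseteq G\times X$. For each $j$, it is covered by the relatively closed sets
\[\Sigma_{j,N}:=\{(g,x)\in\Sigma\mid|\varphi_n(gx)-\varphi_n(x)|\leq2^{-j-1}\delta\text{ for all }n\geq N\},\qquad N\in\N.\]
By the Baire category theorem there are $N_j$ and a nonempty open $B_j\subseteq O_j$ with $B_j\cap\Sigma\subseteq\Sigma_{j,N_j}$. For this gauge, some $R_k(\BB)$ is dense in a nonempty open set $O\subseteq X\times X$. Choose $N\geq N_j$ for all $j<k$. The pairs in $R_k(\BB)$ which are witnessed by walks in $X_0$ are still dense in $O$. Since labels are distinct, these pairs satisfy
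\[|\varphi_n(x)-\varphi_n(x')|\leq\delta\quad\text{for all }n\geq N.\]
This condition is closed in $X_0\times X_0$. So $O\cap(X_0\times X_0)\subseteq P_\delta$.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(4)$]
If there is no dense orbit, then some nonempty invariant open set is not dense, and its indicator function contradicts (3) as in the proof of Theorem \ref{T:c0}. So suppose that $\BB$ is a gauge for which every $R_n(\BB)$ is nowhere dense. Take $B_i'$ and $J_i$ as in Lemma \ref{L:gauge}(2). For $n\geq1$ define a pseudometric with values in $[0,\infty]$ by
\[d_n(x,x'):=\inf\sum_{p}1/i_p,\]
the infimum being over all walks from $x$ to $x'$ and all $i_p\leq n$, not necessarily distinct, with $s_p\in B'_{i_p}$. A sum smaller than $1$ uses each $i$ fewer than $i$ times, so the steps can be given distinct labels from $J_1\cup\dots\cup J_n$. Hence $\{d_n<1\}$ is contained in some $R_{n'}(\BB)$ and is nowhere dense.

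Let $(U_n,U'_n)$ be as in Lemma \ref{L:sep}, with $U_*=X$. Choose nonempty open $W_n\subseteq U_n$ and $W_n'\subseteq U_n'$ with $d_n\geq1$ on $W_n\times W_n'$, and set $\varphi_n(x):=\min\{1,d_n(x,W_n)\}$. This function is upper semicontinuous, hence Borel. By Lemma \ref{L:sep}, $\varphi=(\varphi_n)$ maps no comeager set into one $E_{c_0}$-class.

If $(g,x)\in B_i'$ and $n\geq i$, then $|\varphi_n(gx)-\varphi_n(x)|\leq1/i$. So $\varphi(gx)-\varphi(x)\in c_0$ for comeager many steps $(g,x)$. The set $X_1$ of all $x$ for which this holds for comeager many $g$ is comeager. If $x,x'\in X_1$ lie in one orbit, then there are such elements $g$ for $x$ and $g'$ for $x'$ with $gx=g'x'$. Hence $\varphi$ is a homomorphism on $X_1$. Redefine $\varphi$ at each $x\notin X_1$ to be its value at some point of $[x]\cap X_1$, or $0$ if there is none. This changes $\varphi$ only on a meager set, and it gives a Baire-measurable homomorphism which contradicts (3).
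\end{proof}

\begin{remark}\label{R:AP}
By \cite[Theorem 3.1]{AP21}, every Baire-measurable homomorphism between orbit equivalence relations preserves $\leftrightsquigarrow$ on an invariant comeager set. For the action of $c_0$ on $\R^\N$, the relation $a\leftrightsquigarrow b$ gives $\limsup_n|a_n-b_n|\leq\varepsilon$ for every $\varepsilon>0$, so it implies $a\mathrel{E_{c_0}}b$. Thus generically semi-connected actions satisfy (3), and hence (1) and (4). This recovers the main theorem of \cite{AP21} without the transfinite changes of topology used there.
\end{remark}

\section{Definable classification and balanced walks}\label{S:class}

We prove the two parts of Theorem \ref{T:class} together. The first direction rests on a form of Hjorth's orbit continuity lemma \cite[Lemma 3.17]{Hjo00}. Its final step is the completeness property of the pseudometrics studied by Greb\'ik \cite{Gre21}.

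\begin{proposition}
If $E^G_X$ is generically classifiable by a TSI group $H$, then the action is not leaky. If $H$ is abelian, then the action is not weakly leaky.
\end{proposition}
\begin{proof}
There are a dense $G_\delta$ set $X_0\subseteq X$ and a continuous $f\colon X_0\to Y$ which reduces $E^G_X{\restriction}X_0$ to some $E^H_Y$. We use $d$ and $\to_{h,\varepsilon}$ as in Section \ref{S:c0}. For fixed $\varepsilon$, the analytic sets
\[S(h,\varepsilon):=\{(g,x)\mid x,gx\in X_0\text{ and }x\to_{h,\varepsilon}gx\}\]
cover a comeager set of steps as $h$ ranges over a countable dense subset of $H$. So there are $h_j\in H$ and nonempty open $B_j\subseteq O_j$ such that $S_j:=S(h_j,2^{-j})$ is comeager in $B_j$. Let $C_1$ be the set of $x\in X_0$ such that $\{g\mid(g,x)\in B_j\setminus S_j\}$ is meager for every $j$. Let $C$ be the set of $x\in C_1$ such that $vx\in C_1$ for comeager many $v\in G$, and infinitely many $B_l$ contain a step from $x$. Both sets are comeager.

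\begin{claim}
If $(g,x)\in B_j$ and both $x$ and $x':=gx$ lie in $C$, then $x\to_{h_j,2^{1-j}}x'$.
\end{claim}
\begin{proof}[Proof of Claim]
Pick $l>j$ and $g'$ with $(g',x')\in B_l$. For all $v$ near $1$ we have $(vg,x)\in B_j$ and $(g'v^{-1},vx')\in B_l$. Choose such a $v$ with $(vg,x)\in S_j$ and $vx'\in C_1$. For all $t$ near $g'$, the steps $(t,x')$ and $(tv^{-1},vx')$ lie in $B_l$. Choose such a $t$ for which both lie in $S_l$. Then
\[x\to_{h_j,2^{-j}}vx',\qquad vx'\to_{h_l,2^{-l}}tx',\qquad x'\to_{h_l,2^{-l}}tx',\]
and the claim follows from \eqref{eq:inv}.
\end{proof}

Consider a paired walk in $C$ from $x$ to $x'$ with label set $J$, and let $j(p)$ be the label at position $p$. By the claim and \eqref{eq:inv}, $f(x')=kf(x)$ for some $k$ within distance $\sum_{j\in J}2^{2-j}$ of
\[h_{j(m)}^{e_m}\cdots h_{j(1)}^{e_1}.\]
This product is $1$ if $H$ is abelian. It is also $1$ if the walk is balanced, since a nonempty pairing without crossings always contains two adjacent paired positions, which we may cancel.

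Now let $x_i\to x_\infty$ in $C$, where consecutive points are joined by such walks with disjoint label sets. Then $f(x_{i+1})=k_if(x_i)$ with $\sum_id(k_i,1)<\infty$. So the products $k_i\cdots k_0$ converge to some $h\in H$, and $f(x_\infty)=hf(x_0)$. Since $f$ is a reduction, $x_\infty\in[x_0]$.
\end{proof}

For the other direction we must build the classifying group. We use a Graev metric, described through pairings as in \cite{DG07}. The invariant is a closed set of labeled endpoints of walks, as in Allison's treatment of treeable relations \cite{All23}.

\begin{proposition}
If the action is not leaky, then $E^G_X$ is generically classifiable by TSI groups. If it is not weakly leaky, then $E^G_X$ is generically classifiable by abelian groups.
\end{proposition}
\begin{proof}
Let $\BB$ and $C$ witness the hypothesis. We may assume that $C$ is a dense $G_\delta$. Take $B_i'$ and $J_i$ as in Lemma \ref{L:gauge}(2). Let $\Sigma$ be the dense $G_\delta$ set of steps which go between points of $C$ and lie in infinitely many $B_i'$. For $s,s'\in\Sigma$ set
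\[\delta(s,s'):=\inf\big(\{1\}\cup\{1/i\mid s,s'\in B_i'\}\big).\]
Since a later $B'_{i'}$ is contained in every earlier $B'_i$ that it meets, $\delta$ is a pseudo-ultrametric. It is separable, because $B_i'\cap\Sigma$ has diameter at most $1/i$.

Consider a word $w$ in the letters $s^{\pm1}$, for $s\in\Sigma$. A \emph{partial pairing} of $w$ is a family of disjoint pairs of positions, the two letters in each pair having opposite exponents. In the TSI case we require that no two pairs cross. Its \emph{cost} is the number of unpaired positions plus the sum of $\delta(s,s')$ over all paired letters $s^e,(s')^{-e}$. Let $\nu(w)$ be the least cost of a partial pairing of $w$.

\begin{claim}
$\nu$ induces a symmetric, subadditive and conjugation-invariant function on the free group over $\Sigma$ in the TSI case, and on the free abelian group over $\Sigma$ in the abelian case.
\end{claim}
\begin{proof}[Proof of Claim]
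Inserting $s^es^{-e}$ does not increase $\nu$, since the new letters can be paired at no cost. Deleting $s^es^{-e}$ does not increase $\nu$ either. If both deleted letters were paired with other letters, we pair their partners with each other. This creates no crossing, and by the triangle inequality it does not raise the cost. If exactly one was paired, its partner becomes unpaired in place of the other deleted letter. The remaining cases are clear. In the abelian case $\nu$ is also invariant under permuting letters. So $\nu$ is well defined on the group. Symmetry and subadditivity are immediate. Pairing the outer letters gives $\nu(s^ews^{-e})\leq\nu(w)$, which yields conjugation invariance.
\end{proof}

Let $H$ be the completion of the quotient of this group by $\{\nu=0\}$, in the two-sided invariant metric given by $\nu$. Since $\nu(s's^{-1})\leq\delta(s,s')$, the group $H$ is separable and the natural map $\Sigma\to H$ is continuous. So $H$ is a TSI Polish group, and it is abelian in the abelian case.

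A \emph{$\Sigma$-walk} is a walk $w$ with all steps in $\Sigma$. Let $c(w):=s_m^{e_m}\cdots s_1^{e_1}\in H$, and define
\[f(x):=\overline{\{(c(w),z)\mid w\text{ is a $\Sigma$-walk from $x$ to $z$}\}}\subseteq H\times X.\]
The group $H$ acts in a Borel way on the Effros space of closed subsets of $H\times X$ by $h\cdot A:=\{(kh^{-1},z)\mid(k,z)\in A\}$. By \cite[Theorem 5.2.1]{BK96}, every Borel action of a Polish group on a standard Borel space is continuous for some Polish topology with the same Borel sets. So we may regard this as a Polish $H$-space. For open $O\subseteq H\times X$ the set $\{x\mid f(x)\cap O\neq\emptyset\}$ is analytic. Hence $f$ is Borel on a dense $G_\delta$ set $X_1\subseteq C$. We may assume that, for every $x\in X_1$, we have $(g,x)\in\Sigma$ for comeager many $g$. We check that $f$ is a reduction on $X_1$.

Let $x,x'\in X_1$ with $x'=g_0x$. Choose $g$ with $(g,x)\in\Sigma$ and $(gg_0^{-1},x')\in\Sigma$. These two steps form a $\Sigma$-walk $w_0$ from $x$ to $x'$. Prefixing walks with $w_0$, or with its reversal, shows that $f(x')=c(w_0)\cdot f(x)$.

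Conversely, suppose that $x,x'\in X_1$ and $f(x')=h\cdot f(x)$. Since $(1,x')\in f(x')$, we have $(h,x')\in f(x)$. So there are $\Sigma$-walks $w_n$ from $x$ to points $x_n\in C$ with $c(w_n)\to h$ and $x_n\to x'$. Let $u_n$ be the reversal of $w_n$ followed by $w_{n+1}$. It is a walk in $C$ from $x_n$ to $x_{n+1}$, and $c(u_n)=c(w_{n+1})c(w_n)^{-1}$. Passing to a subsequence of $(w_n)$, we may assume that the words of the $u_n$ have partial pairings of total cost less than $1/2$. Then no position is unpaired, and the two steps of each pair lie in a common $B_i'$. Choose such an $i$ for each pair so that the sum of the numbers $1/i$, over all pairs of all the $u_n$, is less than $1$. Each $i$ is then chosen fewer than $i$ times, so the pairs can be given distinct labels from the sets $J_i$. Thus the $u_n$ are paired along $\BB$, and balanced in the TSI case, with pairwise disjoint label sets. By the choice of $\BB$ and $C$, we conclude that $x'\in[x_0]=[x]$.
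\end{proof}

\section{Beyond comeager sets and beyond TSI}\label{S:final}

We close with two problems that our results do not settle. Theorem \ref{T:class} decides classifiability only up to a meager set. Theorem \ref{T:nodich} rules out a global dichotomy based on generic ergodicity, but its example is leaky, so the following remains possible.

\begin{problem}
Suppose that $E^G_X$ is Borel and not classifiable by TSI groups. Is there a leaky Polish $G$-space with a continuous equivariant injection into $X$?
\end{problem}

Our criteria concern the level $\alpha=2$ of the hierarchy of \cite{AP24}. The proofs use two-sided invariance throughout, and we have not obtained exact criteria at higher levels.

\begin{problem}
Find analogues of Theorems \ref{T:ergodic} and \ref{T:class} for $\alpha$-balanced groups with $\alpha>2$. Is there, for each $\alpha$, a single action which plays the role of the action of $c_0$ on $\R^\N$?
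\end{problem}

\begin{thebibliography}{BMT17}

\bibitem[All20]{All20} S. Allison, \emph{Non-Archimedean TSI Polish groups and their potential Borel complexity spectrum}, arXiv:2010.05085.

\bibitem[All23]{All23} S. Allison, \emph{Countable Borel treeable equivalence relations are classifiable by $\ell_1$}, arXiv:2305.01049.

\bibitem[AP21]{AP21} S. Allison and A. Panagiotopoulos, \emph{Dynamical obstructions to classification by (co)homology and other TSI-group invariants}, Trans. Amer. Math. Soc. 374 (2021); arXiv:2004.07409.

\bibitem[AP24]{AP24} S. Allison and A. Panagiotopoulos, \emph{The class and dynamics of $\alpha$-balanced Polish groups}, arXiv:2406.06082.

\bibitem[BK96]{BK96} H. Becker and A. S. Kechris, \emph{The descriptive set theory of Polish group actions}, Cambridge University Press, 1996.

\bibitem[BMT17]{BMT17} I. Ben Yaacov, J. Melleray and T. Tsankov, \emph{Metrizable universal minimal flows of Polish groups have a comeagre orbit}, Geom. Funct. Anal. 27 (2017).

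\bibitem[CC22]{CC22} J. D. Clemens and S. Coskey, \emph{New jump operators on equivalence relations}, J. Math. Log. 22 (2022).

\bibitem[DG07]{DG07} L. Ding and S. Gao, \emph{Graev metric groups and Polishable subgroups}, Adv. Math. 213 (2007).

\bibitem[FS24]{FS24} J. Frisch and F. Shinko, \emph{Equivalence relations classifiable by Polish abelian groups}, talk by F. Shinko, April 24, 2024, \url{https://logic.math.caltech.edu/slides/2024-04-24.pdf}.

\bibitem[Gao09]{Gao09} S. Gao, \emph{Invariant descriptive set theory}, CRC Press, 2009.

\bibitem[Gre21]{Gre21} J. Greb\'ik, \emph{Borel equivalence relations induced by actions of tsi Polish groups}, arXiv:2107.14439.

\bibitem[Hjo00]{Hjo00} G. Hjorth, \emph{Classification and orbit equivalence relations}, American Mathematical Society, 2000.

\bibitem[Hjo02]{Hjo02} G. Hjorth, \emph{A dichotomy theorem for turbulence}, J. Symbolic Logic 67 (2002).

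\bibitem[Kec95]{Kec95} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\end{thebibliography}

\end{document}
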